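\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{Point spaces of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Greenfeld proved that all prime monomial algebras with Hilbert series $1/(1-t)^2$ have the same space of point modules, a projective line attached to a Cantor set. We classify, up to isomorphism, the point spaces of all projectively simple monomial algebras of quadratic growth. Such a space is either a finite union of circular necklaces of projective lines, in which case the algebra comes from a rotation, or a Cantor set with projective varieties attached, determined by a multiplicity function. We find exactly which functions occur.

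More generally, the semiprime monomial algebras with $\liminf \dim A_n/n<\infty$ have only countably many point spaces. This fails under every weaker growth bound, and it fails without semiprimeness. Finally, for each $d\geq 2$ we construct a continuum of prime monomial algebras with Hilbert series $1/(1-t)^{d+1}$ and pairwise non-isomorphic point spaces.
\end{abstract}

\maketitle

\section{Introduction}

The points of a projective variety can be recovered from its homogeneous coordinate ring as the cyclic graded modules with Hilbert series $1/(1-t)$. These \emph{point modules} make sense over any connected graded algebra $A$, and they have been a basic tool of noncommutative projective geometry since \cite{ATV}. They are parametrized by a proalgebraic variety, the \emph{point space}
\[
\cP(A)=\varprojlim_n \cP_n(A).
\]

Bell and Greenfeld \cite{BG} studied this space for the monomial algebra $A_X$ spanned by the finite factors of a subshift $X$. They call a prime monomial algebra with Hilbert series $1/(1-t)^2$ a \emph{monomial $\PP^1$}. They prove that its point space is a projective line meeting a Cantor set in two points, and that the continuum of monomial $\PP^1$'s yields a single point space up to isomorphism \cite[Theorem~10.4]{BG}. The proof rests on the description of Sturmian words. For semiprime monomial algebras of quadratic growth, Bell \cite{Bell} recently showed that the varieties $\cP_n(A)$ have bounded dimension, and that the number of their positive-dimensional components is eventually an affine function of $n$. These counts do not decide when two point spaces are isomorphic.

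Our aim is to extend the isomorphism theorem of Bell and Greenfeld to the range
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac{\dim_F A_n}{n}<\infty,
\end{equation}
which contains all graded algebras of quadratic growth, and to show that this range is optimal.

Two notions are needed. Given a set $L$ of words of a common finite or infinite length, join two of them if they differ in exactly one position. We call the connected components of this \emph{Hamming graph} the \emph{clusters} of $L$. Let $m(L)$ be the function that assigns to each isomorphism type of graph with at least two vertices the number, in $\N\cup\{\infty\}$, of clusters of that type. For $A=A_X$ put $m_A=m(X)$.

Next, let $G_q=\mathbb{R}/\Z\times\Z/q\Z$. We call $A_X$ \emph{elliptic of rank $q$} if $X$ codes a minimal rotation of $G_q$ by a step function which has no non-zero period and whose jumps lie in distinct orbits (Definition~\ref{def:elliptic}). The point space then consists of $q$ necklaces, each a circular Cantor set with a projective line inserted in every gap.

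\begin{thm}[{Theorems \ref{classification} and \ref{realization}}]\label{main1}
Let $A,B$ be projectively simple monomial algebras which satisfy \eqref{growth} and are not of linear growth. Then $\cP(A)$ is the union of a Cantor set with pairwise disjoint connected projective varieties of finitely many types, one for each non-trivial cluster. Moreover:
\begin{enumerate}
\item $\cP(A)\cong\cP(B)$ if and only if either $A,B$ are elliptic of the same rank, or neither is elliptic and $m_A=m_B$.
\item Every rank $q\geq1$ occurs. In the non-elliptic case, the functions $m_A$ that occur are exactly the non-empty finite sums of functions
\[
\mu_L=m(L_1)+\cdots+m(L_{\ell-1})+\infty\cdot m(L),
\]
where $L$ is a finite set of at least two words of length $\ell$, and $L_j$ is the set of their suffixes of length $j$.
\end{enumerate}
\end{thm}

For example, if $\liminf\dim_F A_n/n<2$ then $\cP(A)$ is a Cantor set with $k$ disjoint lines attached, and $k\in\{1,2,\dots,\infty\}$ is a complete invariant (Corollary~\ref{slope2}). Monomial $\PP^1$'s have $k=1$.

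Without projective simplicity, clusters can be infinite and can accumulate on proper subshifts. The point space is still determined by a finite amount of data, although in this generality we do not decide when two sets of data give the same space. This yields the exact extent of the phenomenon found in \cite{BG}.

\begin{thm}[{Theorems \ref{countable} and \ref{sharp}}]\label{main2}
Let $f\colon\N\to\N$, and consider the monomial algebras with $\dim_F A_n\leq f(n)$ for all large $n$. The following are equivalent:
\begin{enumerate}
\item $\liminf f(n)/n<\infty$;
\item the semiprime ones have countably many point spaces up to isomorphism;
\item the two-generated projectively simple ones have fewer than a continuum of point spaces up to isomorphism.
\end{enumerate}
\end{thm}

Semiprimeness cannot be omitted (Remark~\ref{nonsemiprime}). One may also ask whether the theorem on monomial $\PP^1$'s survives in higher dimension when the Hilbert series is prescribed exactly. It does not.

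\begin{thm}[{Theorem \ref{Pd}}]
For every $d\geq2$ there is a continuum of prime monomial algebras with Hilbert series $1/(1-t)^{d+1}$ and pairwise non-isomorphic point spaces.
\end{thm}

We first reduce the isomorphism problem to one about Hamming graphs. The central step is then to collapse the clusters of $X$ and to show that the only non-trivial connected components of the quotient are finitely many circles (Theorem~\ref{circles}). A back-and-forth argument completes the classification.

\textit{Conventions.} The field $F$ is algebraically closed. Algebras are infinite-dimensional and finitely generated in degree $1$, and point modules are right modules. We have $0\in\N$ and $\infty\cdot0=0$. The letters of a word $x$ are $x[0],x[1],\dots$.

\section{Subshifts, Hamming graphs and point modules}

\subsection{Subshifts}
We use the dictionary of \cite[Section~2]{BG}. Let $\Sigma$ be a finite alphabet and $T$ the shift on $\Sigma^\N$. A subshift is a non-empty closed set $X$ with $TX\subseteq X$. The number $p(n)$ of its factors of length $n$ equals $\dim_F(A_X)_n$. In a semiprime monomial algebra every non-zero monomial extends on both sides, so the algebra is $A_X$ for a subshift with $TX=X$. It is projectively simple exactly when $X$ is minimal. In that case either the growth is linear, or $X$ is a Cantor set without eventually periodic points.

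Preimages under $T$ are taken in $X$. Let $S$ be the set of \emph{left special} points, those with at least two preimages. We write $\omega(x)$ for the set of limit points of the sequence $(T^nx)$, and call $x$ \emph{recurrent} if $x\in\omega(x)$. The derived set of $B\subseteq X$ is $B'$. Since $T$ is continuous and finite-to-one and $X$ is compact,
\begin{equation}\label{derived}
T(B')=(TB)'.
\end{equation}

The \emph{level} of an edge of the Hamming graph is the position at which its ends differ. The shift maps clusters into clusters, and two points of one cluster have the same image under some power of $T$. A union of clusters is called \emph{saturated}. A \emph{Hamming isomorphism} is a homeomorphism which is also a graph isomorphism; it need not commute with $T$.

\subsection{Point spaces}
A \emph{box} is a non-empty product $B=\prod_{i\geq0}C_i\subseteq X$ with $C_i\subseteq\Sigma$. (This is a tree in \cite{BG}; we follow the terminology of \cite{Bell}.) Put $V(B)=\prod_i\PP(F^{C_i})$. By \cite[Theorem~6.8]{BG},
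\begin{equation}\label{boxes}
\cP(A_X)=\bigcup_{B}V(B)\subseteq\PP(F^\Sigma)^\N,
\end{equation}
and $\cP_n(A_X)$ is the projection of this set to the coordinates $0,\dots,n$, with its reduced structure. Identifying letters with coordinate points, we regard $X$ as a subset of $\cP(A_X)$. A morphism of point spaces in the sense of \cite[Definition~6.1]{BG} is a map each of whose coordinates is a regular map on some $\cP_N$.

\begin{lem}\label{maximal}
An isomorphism $H\colon\cP(A_X)\to\cP(A_{\tilde X})$ carries the sets $V(B)$, for maximal boxes $B$ of $X$, onto the corresponding sets for $\tilde X$.
\end{lem}
\begin{proof}
Given a box $B$, let $\tilde C_j$ be the smallest set of letters such that the $j$-th coordinate of $H(V(B))$ lies in $\PP(F^{\tilde C_j})$. The projection of $H(V(B))$ to $\cP_n(A_{\tilde X})$ is irreducible, so it lies in the projection of a single $V(\tilde B)$. Hence all words in $\tilde C_0\cdots\tilde C_n$ are factors of $\tilde X$. Thus $\prod\tilde C_j$ is a box, and $H$ maps every $V(B)$ into some $V(\tilde B)$. The same holds for $H^{-1}$, and the lemma follows.
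\end{proof}

\begin{prop}\label{dictionary}
Suppose that $X$ and $\tilde X$ have countably many left special points. If they are Hamming isomorphic then $\cP(A_X)\cong\cP(A_{\tilde X})$. The converse holds if both are Cantor sets.
\end{prop}
\begin{proof}
There are countably many edges. Every box is finite, since $|C_i|>1$ implies $\prod_{j>i}C_j\subseteq S$.

Let $h\colon X\to\tilde X$ be a Hamming isomorphism, $B=\prod C_i$ a box and $o\in B$. In a Hamming graph, the edges of a clique have one level, and an induced $4$-cycle is a box with two varying positions. For $|C_i|>1$, the clique of level $i$ through $o$ in $B$ therefore maps to a clique of some level $\sigma(i)$, through an injection $\iota_i\colon C_i\to\tilde\Sigma$. The $4$-cycles at $o$ show that $\sigma$ is injective. A point of $B$ at distance at least $2$ from $o$ lies on an induced $4$-cycle whose other vertices are closer to $o$. By induction, for every $x\in B$ the word $h(x)$ is obtained from $h(o)$ by writing $\iota_i(x[i])$ in each position $\sigma(i)$.

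So $h(B)$ is a box, and the $\iota_i$ extend linearly to an isomorphism $V(B)\to V(h(B))$. These maps are compatible with passing to sub-boxes, and they define a bijection $H$ of point spaces.

Fix $j$, and choose $N$ such that $h(x)[j]$ depends only on $x[0],\dots,x[N]$. Let $B$ be the smallest box with $\lambda\in V(B)$. On $B$, the function $h(x)[j]$ is either a constant letter $a$, or $\iota_i(x[i])$ for a unique $i\leq N$; which of these it is depends only on $C_0,\dots,C_N$. Accordingly, $H(\lambda)_j$ is $a$ or $\iota_i(\lambda_i)$. Hence $H(\lambda)_j$ defines a map on $\cP_N(A_X)$ which is regular on each irreducible component. In the standard affine charts these components are coordinate subspaces. Sums of square-free monomial ideals are radical, so any two unions of components have reduced intersection, and the regular maps glue. Thus $H$ is a morphism, and so is $H^{-1}$ by symmetry.

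Conversely, let $H$ be an isomorphism, with $X,\tilde X$ Cantor sets. The one-point maximal boxes are the isolated vertices of the Hamming graph, so $H$ matches these by Lemma~\ref{maximal}. They are co-countable, hence dense, in $X$ and in $\tilde X$. Each coordinate of $H^{\pm1}$ depends on finitely many coordinates, so $H$ restricts to a homeomorphism $X\to\tilde X$. Every edge lies in a maximal box, by Zorn's lemma. An isomorphism between products of positive-dimensional projective spaces permutes the factors, so it preserves the relation of differing in exactly one factor. Therefore $H^{\pm1}$ preserve edges.
\end{proof}

\section{Clusters in subshifts of low complexity}\label{sec:clusters}

In Sections \ref{sec:clusters}--\ref{sec:iso} we assume that $TX=X$ and $\liminf p(n)/n<\infty$. Let $c$ be the integer part of this lower limit, so that $p(n+1)-p(n)\leq c$ for infinitely many $n$. Let $\cW$ be the family of closed sets $W\subseteq X'$ with $TW=W$. It contains $X'$ by \eqref{derived}.

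\subsection{Finiteness properties}
The first two lemmas use known arguments; compare \cite{DDMP,DOP,PV} for the first and \cite[Section~4]{Bell} for the second.

\begin{lem}\label{finite}
\begin{enumerate}
\item $\sum_{x\in X}(|T^{-1}x|-1)\leq c$. In particular $S$ is finite, and $|T^{-j}x|\leq c+1$ for all $j$ if $x$ is not periodic.
\item $\cW$ is finite.
\item All but countably many points of $X$ are recurrent.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A factor of length $n$ with $k\geq1$ left extensions contributes $k-1$ to $p(n+1)-p(n)$, and finitely many points have distinct prefixes of length $n$ once $n$ is large. This gives the inequality. If $x$ is not periodic then the sets $T^{-j}x$ are disjoint, which gives the last assertion.

(2) Suppose that $p(n+1)-p(n)\leq c$. Consider the Rauzy graph, whose vertices and edges are the factors of lengths $n$ and $n+1$. It has no sources or sinks. At most $2c$ vertices have in-degree or out-degree above $1$, and at most $3c$ edges leave them. So the edges split into at most $3c$ unbranched paths and some isolated cycles. The words on an isolated cycle are prefixes of isolated points only. Hence the factors of length $n+1$ of any $W\in\cW$ form a union of the paths. As $n$ can be arbitrarily large, $|\cW|\leq2^{3c}$.

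(3) Suppose that $k$ points, with distinct prefixes of length $r\geq|w|$, contain the word $w$ at position $0$ and nowhere else. Extend each to the left by $t$ letters, $0\leq t\leq n-r$, and take the prefix of length $n$. The last occurrence of $w$ recovers $t$. Therefore
\begin{equation}\label{count}
\text{at least $k(n-r+1)$ factors of length $n$ contain $w$.}
\end{equation}
So $k\leq c$. Every non-recurrent point has a prefix which occurs in it only once, and (3) follows.
\end{proof}

Let $Q=\bigcup_{n\geq1}T^{-n}S$; this set contains all non-trivial clusters. The \emph{height} $\hgt(x)$ of $x\in Q$ is the least $n\geq0$ with $T^{n+1}x\in S$. Starting at each point of $T^{-1}S$, take preimages for as long as they are unique. This splits $Q$ into a finite set and finitely many \emph{rays} $r_0,r_1,\dots$, with $\hgt(r_n)=n$ and $T^{-1}r_n=\{r_{n+1}\}$. A set $B$ with $TB\subseteq B$ either contains a given ray or meets it in a finite set.

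Let $E_\ell$ be the set of edges of level $\ell$.

\begin{lem}\label{edges}
\begin{enumerate}
\item Each $E_\ell$ is finite, and there is $\ell_0$ such that $T\colon E_{\ell+1}\to E_\ell$ is bijective for $\ell\geq\ell_0$.
\item There is $b$ such that $\hgt(x)\leq\ell\leq\hgt(x)+b$ whenever $x$ is a non-periodic end of an edge of level $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
The ends of an edge in $E_\ell$ lie in $T^{-\ell-1}S$. This gives finiteness and the lower bound in (2). An edge with two preimages has both ends in $S$. So the maps $E_{\ell+1}\to E_\ell$ are eventually injective, and hence eventually bijective.

The ends of the edges of level $\ell\geq\ell_0$ thus form finitely many sequences $(x_\ell)$ with $Tx_{\ell+1}=x_\ell$. If $x_\ell\in S$ infinitely often, then one point of $S$ is repeated infinitely often, and all $x_\ell$ are periodic. Otherwise $\ell-\hgt(x_\ell)$ is eventually constant.
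\end{proof}

In particular, non-periodic points have finite degree, and for each $n$ all but finitely many clusters lie within a single cylinder of length $n$.

\subsection{The periodic part and the strings}
By Lemma~\ref{finite}, $Q\cup X'$ contains finitely many periodic points. Let $P$ be the union of their clusters and of all infinite clusters. Then $TP\subseteq P$, so $P$ is the union of a finite set and finitely many rays.

\begin{lem}\label{periodic}
The set $P$ is closed and consists of eventually periodic points. Each ray in $P$ consists of suffixes of a two-sided word which is eventually periodic in both directions.
\end{lem}
\begin{proof}
Let $\rho$ be the number of rays in $Q$. Let $x$ lie in an infinite cluster, with $n=\hgt(x)$ large. If there is a periodic point within distance $\rho$ of $x$, take a shortest path from $x$ to such a point. Otherwise the ball of radius $\rho$ about $x$ is finite, and we take a path from $x$ with $\rho+1$ distinct vertices. By Lemma~\ref{edges}(2), the levels of the edges of the path and the heights of its non-periodic vertices lie in $[n-\rho b,n+\rho b]$.

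In the first case, $x$ agrees outside this window with one of finitely many periodic points. In the second case two vertices lie on one ray, so $x$ agrees outside the window with both $y$ and $T^ky$, for some $y$ and some $1\leq k\leq\rho b$. Thus there are $k_0\geq1$ and $b_0$, depending only on $X$, such that
\[
x[i]=x[i+k_0]\quad\text{whenever }|i-n|>b_0.
\]
Every infinite cluster contains points of large height, so both periodicity assertions follow. The accumulation points of a ray in $P$ are then periodic points of $X'$, and these lie in $P$.
\end{proof}

A \emph{string} is a sequence $C_0,C_1,\dots$ of distinct non-trivial clusters outside $P$ such that $C_{n+1}=T^{-1}C_n$ and $T\colon C_{n+1}\to C_n$ is a graph isomorphism. It splits into finitely many \emph{strands}, that is, sequences $x_n\in C_n$ with $T^{-1}x_n=\{x_{n+1}\}$.

\begin{lem}\label{strings}
All but finitely many of the non-trivial clusters outside $P$ can be arranged in finitely many disjoint strings. In particular, the clusters outside $P$ have bounded size.
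\end{lem}
\begin{proof}
Let $(r_n)$ be a ray not contained in $P$, and let $C_n$ be the cluster of $r_n$. For large $n$ it is finite and outside $P$, so each cluster appears only finitely often. Hence, for large $n$, the cluster $C_n$ contains no point of $S$ and no edge of level below $\ell_0$. Then $T$ maps the saturated set $T^{-1}C_n$ isomorphically onto $C_n$, so $T^{-1}C_n=C_{n+1}$. As each term determines the next, there are eventually no repetitions, and two such sequences which meet coincide from then on. Discard duplicates and sequences of trivial clusters.
\end{proof}

\section{Circles}

Let $\pi\colon X\to Y$ collapse $P$ to one point, if $P\neq\emptyset$, and collapse each remaining cluster to a point. The fibres are closed and countable, and for each $n$ all but finitely many lie within a cylinder of length $n$. So the equivalence relation is closed and $Y$ is a compact metrizable space. The shift induces a continuous, countable-to-one map of $Y$, again denoted $T$. For each $n$, the prefix of length $n$ is a well-defined locally constant function off a finite subset of $Y$.

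If $U\subseteq X$ is clopen then $\pi(U)\cap\pi(X\setminus U)$ is finite. Hence every point of $Y$ has arbitrarily small neighbourhoods with finite boundary. Below, a \emph{continuum} is a compact connected set with more than one point. We use two classical facts \cite[\S\S47, 51]{Kur}. A continuum with neighbourhoods as above (a \emph{regular curve}) is locally connected. A continuum which meets an open set has a subcontinuum inside that set.

Let $O$ be the union of the sets $\pi(M)$, over all minimal subshifts $M\in\cW$ such that $(\pi(M),T)$ is conjugate to a minimal rotation of some $G_q$. These $M$ are infinite, so they miss $P$ and have disjoint images. Thus $O$ is a finite, possibly empty, disjoint union of circles.

\begin{thm}\label{circles}
Every continuum in $Y$ is contained in $O$.
\end{thm}

For related results on homeomorphisms of regular curves, see \cite{Nag,SWY,SXY}. Our map is not invertible a priori, and we argue directly from the complexity bound. Step~3 adapts the standard arguments of \cite{AY,GW} on systems which are not sensitive.

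\begin{proof}
Suppose not. Then some continuum misses $O$. It lies in $\pi(X')$, since the open set $Y\setminus\pi(X')$ is countable. Choose $W\in\cW$ minimal under inclusion such that $Z=\pi(W)$ contains a continuum $K$ missing $O$. Let $W^-$ be the union of the members of $\cW$ properly contained in $W$. Shrinking $K$ finitely many times, we may assume that it misses $\pi(W^-)$. We shall reach a contradiction by showing that $Z\subseteq O$.

Since $K$ is uncountable, it contains $\pi(x_0)$ for a recurrent point $x_0\in W$. Then $x_0\in\omega(x_0)\in\cW$ and $x_0\notin W^-$, so $\omega(x_0)=W$. In particular $W$ is a Cantor set. For the rest of the proof, preimages under $T$ and $\pi$ are taken in $W$ or $Z$. Note that:
\begin{itemize}
\item[($\dagger$)] If a non-empty clopen set $U\subseteq W$ is avoided by some orbit in $W$, then some point of $U$ never returns to $U$.
\end{itemize}
Indeed, the orbit of $x_0$ visits $U$ infinitely often, with arbitrarily long pauses. Take a limit of the visits which begin these pauses.

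\medskip
\textit{Step 1: $Z$ has finitely many components and is locally connected.}
Let $\Delta\subseteq Y$ be the finite set over which the first letter is not well defined. Each $T^jK$ is a continuum. If $T^jK$ missed $\Delta$ for all $j\geq j_0$, then every letter would be constant on $\pi^{-1}(T^{j_0}K)$, which is impossible. So $T^jK$ meets $T^{j+q}K$ for some $j\geq0$ and $q\geq1$. The component $K_1$ of $Z$ containing $T^jK$ satisfies $T^qK_1\subseteq K_1$. The closed invariant set $K_1\cup\cdots\cup T^{q-1}K_1$ contains $\pi(T^jx_0)$, so it equals $Z$. Thus $Z$ has finitely many components, each a regular curve.

\medskip
\textit{Step 2: For every $\varepsilon>0$ there is a non-empty clopen set $U^\varepsilon\subseteq W$ such that $\pi(T^{-i}U^\varepsilon)$ has diameter less than $\varepsilon$ for all $i\geq0$.}
For a clopen set $U\subseteq W$ missing $P$, let $\partial U$ be the set of points of $U$ whose clusters meet $W\setminus U$. Then $\pi(U)\cap\pi(W\setminus U)=\pi(\partial U)$. The set $T^{-j}U$ also misses $P$, and $\partial(T^{-j}U)\subseteq T^{-j}\partial U$. As $U$ contains no periodic points, Lemma~\ref{finite}(1) gives
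\begin{equation}\label{boundary}
|\partial(T^{-j}U)|\leq(c+1)|\partial U|.
\end{equation}

Since $P$ is closed, countable and invariant, some factor $w$ of $W$ occurs in no point of $P$. For large $n$, at least $n-|w|+1$ factors of $W$ of length $n$ contain $w$. If every point of $W$ contains $w$, this follows from compactness and the Morse--Hedlund bound of $n+1$ factors. Otherwise it follows from ($\dagger$) and \eqref{count}, applied to $W$.

The cylinders of these factors miss $P$. Each of their boundary points lies in a cluster with an edge of level below $n$, so there are $O(n)$ boundary points in total, by Lemmas \ref{edges} and \ref{strings}. Hence at least $n/2$ of the cylinders have boundary of size at most a fixed constant. For fixed $m$, only boundedly many words of each length have a period at most $m$. By \eqref{boundary}, there is therefore a constant $\beta\geq1$ with the following property. For every $m$ there is a cylinder $U\neq\emptyset$ of $W$, missing $P$, whose preimages $U_j=T^{-j}U$ satisfy
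\begin{equation}\label{tower}
|\partial U_j|\leq\beta,\qquad U_j\cap T^{-i}U_j=\emptyset\qquad(j\geq0,\ 1\leq i\leq m).
\end{equation}

Cover $Z$ by finitely many non-empty connected open sets $V$ of diameter less than $\delta=\varepsilon/(3\beta)$. By the recurrence of $x_0$, we can choose $m$ such that each $\pi^{-1}V$ meets its preimage under some $T^i$ with $1\leq i\leq m$. Take $U$ as in \eqref{tower}.

We claim that every component of $\pi(U_j)$ has diameter less than $\varepsilon$. A connected set of diameter at least $\varepsilon$ cannot be covered by $\beta$ balls of radius $\delta$. So such a component would meet some $V$ which misses $\pi(\partial U_j)$. The closed sets $\pi(U_j)$ and $\pi(W\setminus U_j)$ cover $V$ and are disjoint on it. Since $V$ is connected, $\pi^{-1}V\subseteq U_j$, contrary to \eqref{tower}.

By local connectedness, a component of $\pi(U_j)$ either meets $\pi(\partial U_j)$ or is a component of $Z$. So the number of components of $\pi(U_j)$ is bounded. It is non-decreasing in $j$, because $T$ maps $\pi(U_{j+1})$ onto $\pi(U_j)$. From some $j_0$ on it is therefore constant, and $T$ induces bijections between the sets of components. Choose a component $C$ of $\pi(U_{j_0})$ and put $U^\varepsilon=U_{j_0}\cap\pi^{-1}C$. Then $\pi(T^{-i}U^\varepsilon)$ lies in a single component of $\pi(U_{j_0+i})$, as required.

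\medskip
\textit{Step 3: $W$ is minimal and $T$ is a rotation of $Z$.}
Choose $k\geq1$ such that $U^\varepsilon$ meets $T^{-k}U^\varepsilon$. Then $T^{-i}U^\varepsilon$ meets $T^{-i-k}U^\varepsilon$ for all $i\geq0$. So $\pi(x)$ and $T^k\pi(x)$ are within $2\varepsilon$ of each other for all $x\in\bigcup_iT^{-i-k}U^\varepsilon$. This union contains the orbit of $x_0$, so it is dense. Hence some sequence of positive powers of $T$ converges uniformly to the identity of $Z$. In particular, $T$ is a homeomorphism of $Z$, and $\pi(x)\in\pi(\omega(x))$ for all $x\in W$.

Suppose that $W^-\neq\emptyset$. Take a non-empty clopen set $U\subseteq W$ whose image misses $\pi(W^-)$. By ($\dagger$), some $x\in U$ never returns to $U$. Then $\omega(x)\subseteq W^-$, so $\pi(x)\in\pi(W^-)$, a contradiction. Thus $W$ is minimal.

The open set $V=Z\setminus\pi(W\setminus U^\varepsilon)$ is non-empty, as $\partial U^\varepsilon$ is finite. Its preimages $T^{-i}V$, $i\geq0$, cover $Z$ and have diameter less than $\varepsilon$. Using Lebesgue numbers of these covers, we see that the powers of $T^{-1}$ are equicontinuous. By the Halmos--von Neumann theorem, a minimal equicontinuous homeomorphism is a rotation of a compact abelian group. So $Z$ is such a group.

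By Pontryagin's theorem \cite[Chapter~8]{HM}, a compact, connected, locally connected, metrizable abelian group is a product of circles. The identity component of $Z$ is a regular curve, so it is a single circle. The group of components is finite cyclic and the circle is divisible, so $Z\cong G_q$ for some $q$. Hence $Z\subseteq O$.
\end{proof}

\section{Isomorphisms}\label{sec:iso}

Put $N=\pi^{-1}(O)$ and $K=P\sqcup N$. These sets are closed, saturated and mapped into themselves by $T$. By Theorem~\ref{circles}, each point of $Y\setminus O$ is a connected component of the compact space $Y$. Consequently, every cluster outside $K$ has arbitrarily small saturated clopen neighbourhoods.

\subsection{Extending isomorphisms}
A \emph{colouring} is a finite partition $X=\bigsqcup_iX_i$ into non-empty sets such that:
\begin{itemize}
\item[(a)] $K$ and all of the derived sets $X_j'$ are unions of colour classes;
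\item[(b)] outside $K$, no cluster repeats a colour, and two clusters which share a colour are isomorphic as coloured graphs.
\end{itemize}
Write $i\to j$ if $X_i\subseteq X_j'$. The \emph{diagram} of the colouring consists of this relation, the numbers $|X_i|\in\N\cup\{\infty\}$, the set of colours of $K$, and the list of coloured graphs which occur as clusters outside $K$. The following argument is modelled on those of Knaster--Reichbach \cite{KR} and Pierce \cite{Pierce} for zero-dimensional spaces.

\begin{prop}\label{extension}
If $X$ and $\tilde X$ have colourings with the same diagram, then every colour-preserving Hamming isomorphism $K\to\tilde K$ extends to a Hamming isomorphism $X\to\tilde X$.
\end{prop}
\begin{proof}
A \emph{position} consists of the following data. First, sets $D,\tilde D$ of \emph{marked} points, obtained from $K,\tilde K$ by adding finitely many clusters, and an isomorphism of coloured graphs $h\colon D\to\tilde D$ extending the given one. Second, finite clopen partitions of $X$ and $\tilde X$, with a bijection $U\leftrightarrow\tilde U$ between their cells. We require that every unmarked cluster lie in one cell, and that
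\[
h(D\cap U)=\tilde D\cap\tilde U,\qquad |(X_j\cap U)\setminus D|=|(\tilde X_j\cap\tilde U)\setminus\tilde D|\ \text{ in }\N\cup\{\infty\}
\]
for all $U$ and $j$. We start from $D=K$ and the trivial partitions.

We may mark any unmarked cluster. By the second equality and (b), the corresponding cell contains an unmarked cluster of the same coloured type, and we match the two.

We may also split a cell $U$ into any two clopen sets $V_1,V_2$, as follows. Mark the finitely many unmarked clusters which meet both. Then mark finitely many more so that, for $a=1,2$, every colour occurring in $V_a$ occurs in $V_a\cap D$, and every colour occurring in $V_a\setminus D$ occurs there infinitely often. Let $J_a$ be the set of colours of $V_a\setminus D$. For a colour $j$ not occurring in $K$, compactness gives
\begin{equation}\label{colours}
j\in J_a\iff V_a\text{ contains a point of some colour $i$ with }i\to j.
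\end{equation}
The set of colours of $\tilde U\setminus\tilde D$ is $J_1\cup J_2$. Hence the two sets
\[
F_a=h(D\cap V_a)\cup\{z\in\tilde U\setminus\tilde D:\text{the colour of $z$ is not in }J_{3-a}\}
\]
are disjoint. They are also closed. Indeed, an accumulation point of the second part has a colour $i\to j$, where $j\notin J_{3-a}$ and $j$ does not occur in $K$. By \eqref{colours}, $i$ does not occur in $V_{3-a}$, so the point lies in $F_a$.

Choose a clopen partition $\tilde U=\tilde V_1\sqcup\tilde V_2$ with $F_a\subseteq\tilde V_a$. By (b), an unmarked cluster which meets $F_a$ lies in $F_a$. So the finitely many unmarked clusters split by this partition lie in the open set $\tilde U\setminus(F_1\cup F_2)$. Surround them by saturated clopen subsets of this open set, and move these subsets into $\tilde V_1$. Now no unmarked cluster is split.

If $j\notin J_a$, then $j$ does not occur in $\tilde V_a\setminus\tilde D$, by the definition of $F_{3-a}$. If $j\in J_a$, then $V_a\cap D$ contains a point of some colour $i\to j$. Its image lies in $\tilde V_a$, so $j$ occurs infinitely often in $\tilde V_a\setminus\tilde D$. We have obtained a new position.

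Perform these moves alternately on the two sides, so that the diameters of the cells tend to $0$ and each of the countably many non-trivial clusters is eventually marked. Corresponding cells are empty or non-empty together. The nested cells therefore define a homeomorphism $X\to\tilde X$, which extends every $h$. Every edge on either side is eventually marked, so this is a Hamming isomorphism.
\end{proof}

\subsection{Matching the circles}
Orient the circles of $O$ so that $T$ preserves orientation. Each prefix is locally constant off a finite subset of $O$. So the fibres over points tending to $y\in O$ from the left, or from the right, converge to a point $y^-$, or $y^+$, of $\pi^{-1}(y)$. Moreover, $T(y^\pm)=(Ty)^\pm$.

\begin{lem}\label{lift}
Let $\theta\colon O\to\tilde O$ be an orientation-preserving homeomorphism, and let $h\colon N\to\tilde N$ be a bijection covering $\theta$ with $h(y^\pm)=\theta(y)^\pm$ for all $y$. Then $h$ is a homeomorphism.
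\end{lem}
\begin{proof}
Let distinct points $x_k$ converge to $x$ in $N$. The fibres are finite, so after passing to a subsequence, $\pi(x_k)$ tends to $y=\pi(x)$ strictly from one side. Then $x=y^\pm$ and $h(x_k)\to\theta(y)^\pm=h(x)$. So $h$ is a continuous bijection of compact spaces.
\end{proof}

The homeomorphisms $\theta$ come from Cantor's back-and-forth theorem, in the following form. Suppose that each of two oriented circles carries a finite set and $r$ countable dense sets, all pairwise disjoint. Then a bijection of the finite sets preserving cyclic order extends to an orientation-preserving homeomorphism which matches the dense sets in a prescribed order.

\begin{thm}\label{countable}
The semiprime monomial algebras satisfying \eqref{growth} have only countably many point spaces up to isomorphism.
\end{thm}
\begin{proof}
We construct a colouring of $X$. Shorten the strings of Lemma~\ref{strings} and the rays in $P$ by deleting initial segments, so that each strand and each shortened ray is contained in, or disjoint from, $N$ and each $W\in\cW$. Give each strand and each shortened ray its own colour. Finitely many points of $P$ and of non-trivial clusters remain; give each its own colour. Colour every other point $x$ by the set $\{W\in\cW:x\in W\}$. Then (b) holds, and $K$ and all members of $\cW$ are unions of colour classes.

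The sets $B$ which differ from $T^{-1}B$ by a finite set form a Boolean algebra. It contains finite sets, rays and strands. It also contains each $W\in\cW$, as $T^{-1}W\setminus W\subseteq T^{-1}S$. So it contains each $X_j$, and hence $TX_j$ differs from $X_j$ by a finite set. By \eqref{derived}, $X_j'\in\cW$. This proves (a).

Label each $y\in O$ by the coloured graph $\pi^{-1}(y)$, together with the colours of $y^-$ and $y^+$. Fix a circle of $O$, lying in $\pi(M)$. The trivial fibres over it lie in the minimal subshift $M$, so they share one label. The label is constant along a string, and a string over $\pi(M)$ projects to a backward orbit of a minimal rotation. Its label therefore occupies a countable dense subset of the circle. Finitely many points of the circle remain, and their labels are distinct.

Taking $\Sigma$ and the set of colours to be initial segments of $\N$, record:
\begin{enumerate}
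\item the diagram;
\item the coloured subset $P$ of $\Sigma^\N$;
\item for each circle, its labels, specifying which occur only once and in what cyclic order.
\end{enumerate}
There are countably many possible records; for (2), use Lemma~\ref{periodic}. Suppose that $X$ and $\tilde X$ have the same record. Cantor's theorem gives an orientation-preserving homeomorphism $O\to\tilde O$ which preserves labels. By Lemma~\ref{lift}, it lifts to a colour-preserving Hamming isomorphism $N\to\tilde N$. Together with the identity of $P$, this extends to $X$ by Proposition~\ref{extension}. Proposition~\ref{dictionary} now gives $\cP(A_X)\cong\cP(A_{\tilde X})$.
\end{proof}

\section{Projectively simple monomial curves}

\subsection{Codings of rotations}
We recall the usual construction of a subshift from a function on a compact group; see \cite{Dow}. Let $G$ be either $G_q$ or the group $\Z_2$ of $2$-adic integers, and let $\alpha$ generate a dense subgroup. Let $D\subseteq G$ be closed and countable, and let $\phi\colon G\setminus D\to\Sigma$ be locally constant. A \emph{period} of $\phi$ is an element $s$ such that $\phi(y+s)=\phi(y)$ for all but countably many $y$.

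A point $y\notin D+\Z\alpha$ is \emph{generic}, and its \emph{itinerary} is $(\phi(y+n\alpha))_{n\geq0}$. For any $y\in G$, let $X_y$ be the set of limits of itineraries of generic points tending to $y$. Put $X_\phi=\bigcup_yX_y$. If $x\in X_y$ and $y+n\alpha\notin D$, then $x[n]=\phi(y+n\alpha)$.

\begin{lem}\label{coding}
If $\phi$ has no non-zero period, then $X_\phi$ is an infinite minimal subshift, and the sets $X_y$ are saturated and are the fibres of a continuous surjection $X_\phi\to G$.
\end{lem}
\begin{proof}
The set $\Omega=\{(y,x):x\in X_y\}$ is compact and invariant under $(y,x)\mapsto(y+\alpha,Tx)$. A non-empty closed invariant subset projects onto $G$. It therefore contains the unique pair over each generic point, and so equals $\Omega$. Hence $X_\phi$ is minimal.

For $s\in G$, the set of $y$ with $X_y\cap X_{y+s}\neq\emptyset$ is closed and invariant. If it is non-empty then it is $G$, so $s$ is a period and $s=0$. Thus $\Omega\to X_\phi$ is a homeomorphism. Two points of a cluster have a common shift, so they lie over the same $y$.
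\end{proof}

\begin{defn}\label{def:elliptic}
Let $G=G_q$. Suppose that $D$ is finite, that $\phi$ has distinct one-sided limits at each point of $D$ and has no non-zero period, and that the points of $D$ lie in distinct cosets of $\Z\alpha$. Then $A_{X_\phi}$ is \emph{elliptic of rank $q$}.
\end{defn}

In this case $X_y$ consists of the left and right limits of itineraries. These differ exactly at the positions $n$ with $y+n\alpha\in D$, and there is at most one such $n$. So the sets $X_y$ are the clusters. Every rank occurs: take the indicator function of an arc whose ends lie in distinct orbits.

\begin{rem}
Let $d=|D|$, so that $d\geq2$. An elliptic algebra has $\dim_FA_n=dn$ for large $n$, as does a curve of genus one and degree $d$. Indeed, by Lemma~\ref{coding}, two generic points whose itineraries agree for $n\gg0$ steps are closer to each other than any two jumps are. The short arc between them then meets no jump during these steps. So the factors of length $n$ correspond to the $dn$ arcs cut out by $\bigcup_{i<n}(D-i\alpha)$. It also follows that $\cP_{n-1}(A)$ consists of $q$ cycles of projective lines, that is, of $q$ degenerate elliptic curves.
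\end{rem}

\subsection{The classification}
In this subsection, all algebras are projectively simple monomial algebras which satisfy \eqref{growth} and are not of linear growth. Then $P=\emptyset$ by Lemma~\ref{periodic}, and the clusters have finitely many types by Lemma~\ref{strings}. By \eqref{boxes}, $\cP(A)$ is the union of the Cantor set $X$ with the pairwise disjoint connected projective varieties $\bigcup_{B\subseteq C}V(B)$, where $C$ runs over the non-trivial clusters. The first part of the proof of Proposition~\ref{dictionary} shows that this variety depends only on the graph $C$.

\begin{thm}\label{classification}
We have $\cP(A)\cong\cP(B)$ if and only if either $A,B$ are elliptic of the same rank, or neither is elliptic and $m_A=m_B$.
\end{thm}
\begin{proof}
We first show that $A=A_X$ is elliptic if and only if $O\neq\emptyset$. If $A$ is elliptic of rank $q$, then $Y\cong G_q$ by Lemma~\ref{coding}, so $O=Y$ by Theorem~\ref{circles}.

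Conversely, if $O\neq\emptyset$ then $Y=O=G_q$ by minimality, with $T$ acting as a rotation by some $\alpha$. Let $D$ be the finite set over which the first letter is not well defined, and let $\phi$ be the first letter elsewhere. The fibre over a generic point is its itinerary, so $\phi$ has no non-zero period. These itineraries are co-countable, hence dense, in $X$. Therefore $X=X_\phi$ and $\pi^{-1}(y)=\{y^-,y^+\}$ for every $y$. Thus $D$ is the set of jumps of $\phi$, and $y^-[n]\neq y^+[n]$ exactly when $y+n\alpha\in D$. As each fibre is a cluster, the jumps lie in distinct orbits, and $A$ is elliptic.

By Proposition~\ref{dictionary}, it remains to classify up to Hamming isomorphism. A Hamming isomorphism preserves $m_A$ and induces a homeomorphism of the quotients $Y$. This proves necessity.

Suppose that $A,B$ are elliptic of the same rank. In both cases the two-point fibres lie over a countable dense subset of each circle. Cantor's theorem and Lemma~\ref{lift} give a Hamming isomorphism.

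Suppose that neither is elliptic, so that $K=\emptyset$. Fix a model for each type of cluster, including the trivial type. Identify each cluster with its model, and colour each point by the corresponding vertex of the model. A finite colour class has empty derived set. We claim that an infinite class has derived set $X$. This is clear for the trivial type, whose class is co-countable. Any other type occurring infinitely often is the type of a string. The derived set of a strand is non-empty, closed and invariant, so it is $X$; and the diameters of the clusters in a string tend to $0$. This proves the claim. We thus have a colouring whose diagram depends only on $m_A$, and Proposition~\ref{extension} applies.
\end{proof}

\begin{cor}\label{slope2}
If $\liminf\dim_FA_n/n<2$, then $\cP(A)$ is the union of a Cantor set with $k$ disjoint projective lines, $1\leq k\leq\infty$, each meeting it in two points. The number $k$ is a complete invariant of $\cP(A)$ among such algebras.
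\end{cor}
\begin{proof}
Here $c=1$, and $S\neq\emptyset$ because $X$ is infinite. By Lemma~\ref{finite}(1), clusters have at most two points and there is exactly one edge of level $0$. An elliptic algebra has $|D|\geq2$ such edges, so $A$ is not elliptic.
\end{proof}

\begin{thm}\label{realization}
The functions $m_A$ of the non-elliptic algebras are exactly the non-empty finite sums of the functions $\mu_L$ of Theorem~\ref{main1}.
\end{thm}
\begin{proof}
Call two points of $X$ equivalent if their forward orbits meet. The non-trivial clusters lie in the classes which meet $S$; there are finitely many of these, and at least one. In such a class, choose a point $v$ on the forward orbit of each of its left special points. Write $T^{-j}v=L_jv$, with $L_j\subseteq\Sigma^j$. These sets are disjoint, each edge of the class lies in one of them, and $L_j$ is the set of suffixes of length $j$ of $L_{j+1}$. Choose $\ell$ such that, for $j\geq\ell$, the set $T^{-j}v$ contains no point of $S$ and no edge of level below $\ell_0$. Then $|L_\ell|\geq2$, and the graphs $L_j$ for $j\geq\ell$ are isomorphic. The class thus contributes $\mu_{L_\ell}$ to $m_A$.

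Conversely, let finitely many sets $L^i\subseteq\Sigma^{\ell_i}$ be given, with $|L^i|\geq2$. Let $G=\Z_2$ and $\alpha=1$, and let $\nu$ be the $2$-adic valuation. Choose points $z_i$ in distinct cosets of $\Z$, and put $g_i=1$; other values of $g_i$ will be used below. Choose $n_i$ so large that the balls
\[
z_i+tg_i+2^{n_i}\Z_2\qquad(0\leq t<\ell_i)
\]
are pairwise disjoint, and let $D$ be the closure of the set of their centres. Let $w^i_0,w^i_1,\dots$ be a sequence in $L^i$ taking every value infinitely often. Define
\[
\phi(z_i+tg_i+u)=w^i_{\nu(u)}[t]\qquad(0\neq u\in2^{n_i}\Z_2),
\]
and let $\phi$ be a fixed letter outside the balls.

The function $\phi$ is constant on each residue class modulo $2^k$ that misses $D$. So, if $d_k$ classes meet $D$, then
\begin{equation}\label{toeplitz}
p(2^k)\leq2^k|\Sigma|^{d_k}.
\end{equation}
Consider the points having no neighbourhood on which $\phi$ is constant off a countable set. They form a non-empty closed subset of $D$, invariant under every period $s$. The closure of $\Z s$ is uncountable for $s\neq0$, so $\phi$ has no non-zero period. Hence Lemma~\ref{coding} applies. Since $d_k$ is bounded, $A_{X_\phi}$ satisfies \eqref{growth}. It is not elliptic, because $Y$ maps continuously onto $\Z_2$.

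Let $y=z_i-n$ with $n\in\Z$. The points of $X_y$ agree outside the non-negative positions of the form $n+tg_i$, $0\leq t<\ell_i$. If there are $j$ such positions, then the words read in them are exactly those of $L^i_j$. So $X_y\cong L^i_j$ as graphs. As $g_i=1$, each $j$ with $1\leq j<\ell_i$ arises once, and $j=\ell_i$ arises infinitely often. All other sets $X_y$ are points. Therefore $m(X_\phi)=\sum_i\mu_{L^i}$.
\end{proof}

\subsection{Faster growth}

\begin{thm}\label{sharp}
If $f(n)/n\to\infty$, then there is a continuum of two-generated projectively simple monomial algebras with $\dim_FA_n\leq f(n)$ for large $n$ and pairwise non-isomorphic point spaces.
\end{thm}
\begin{proof}
Let $I\subseteq\{3,4,\dots\}$ be infinite. For $i\in I$ put
\[
L^i=\{0^a1^{i-a}:0\leq a\leq i\}\cup\{101^{i-2}\}.
\]
This graph is connected, has $i+2$ vertices and contains a cycle, whereas $L^i_j$ is a path for $j<i$. Repeat the last construction with $z_i\notin\Z$, $\nu(z_i)=e_i$, $g_i=2^{e_i+1}$ and $n_i>e_i$, for an increasing sequence $(e_i)$. Now $D$ consists of the centres and $0$, so $d_k\leq1+\sum_{e_i<k}i$. If $(e_i)$ increases fast enough, then \eqref{toeplitz} and the monotonicity of $p$ give $p(n)\leq f(n)$ for large $n$.

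As before, Lemma~\ref{coding} applies, and the non-trivial sets $X_y$ with $y\in z_i+\Z$ are the graphs $L^i_j$. For $y\in\Z$ we have $|X_y|\leq2$, and all other $X_y$ are points. So there are countably many edges, hence countably many left special points, and
\[
I=\{|C|-2: C\text{ is a cluster containing a cycle}\}.
\]
By Proposition~\ref{dictionary}, the point space determines $I$.
\end{proof}

\section{Monomial $\PP^d$'s}

\begin{thm}\label{Pd}
For every $d\geq2$ there is a continuum of prime monomial algebras with Hilbert series $1/(1-t)^{d+1}$ and pairwise non-isomorphic point spaces.
\end{thm}
\begin{proof}
Let $\Sigma=\{0,1,\dots,d\}$, and call the non-zero letters \emph{marks}. A \emph{descent} of length $j$ is a word $a0^{j-2}b$ with $a\geq b\geq1$. The number of words of length $n$ without descents is
\[
\sum_r\binom{d}{r}\binom{n}{r}=\binom{n+d}{d}.
\]
We modify this language without changing the count.

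\medskip
\textit{The Hilbert series.}
For $j>d$ let $e_j=10^{j-d}2\cdots d$, a word of length $j$. The \emph{basic blocks} are the words without descents which begin and end with a mark, other than the $e_j$. For each $j>d$ we shall choose one further block
\[
w_j=u_j0^{j-2}v_j,
\]
where $u_j,v_j$ are basic blocks or blocks $w_i$ with $i<j$, and where the junction is a descent. All other descents in $w_j$ are shorter than $j$. Let $\mathcal L$ be the set of factors of the two-sided words $0^\infty w0^\infty$, over all blocks $w$. Let $X$ be the subshift with language $\mathcal L$, and let $A=A_X$.

A factor of $0^\infty w_j0^\infty$ which does not cover the junction is a factor of $0^\infty u_j0^\infty$ or of $0^\infty v_j0^\infty$. By induction:
\begin{itemize}
\item[($\ddagger$)] The words of $\mathcal L$ whose longest descent has length $j$ are the factors of $0^\infty w_j0^\infty$ which cover the junction.
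\end{itemize}
For $d<j\leq n$ there are $n-j+1$ of these of length $n$. By the same induction, the only words without descents which are missing from $\mathcal L$ are the words $0^ae_j0^b$. For each such $j$ there are again $n-j+1$ of length $n$. Hence $\dim_FA_n=\binom{n+d}{d}$ for all $n$.

\medskip
\textit{Left special points.}
Let $x\in X$ have infinitely many marks, and suppose that $ax,a'x\in X$. By ($\ddagger$), the descents of $x$ have unbounded length. Choose one which is longer than all earlier descents of $ax$ and of $a'x$. By ($\ddagger$) it determines all of the preceding letters, so $a=a'$. Thus $S$ is countable.

\medskip
\textit{The choice of blocks.}
Let $\mathcal T_0$ be a countably infinite tree. Form a rooted tree $\mathcal T$ by joining a new root to a vertex of $\mathcal T_0$ with a path of length $2d$. Number the non-root vertices bijectively by the powers of $2$ exceeding $d$, with parents before children. Put $f_{\mathrm{root}}=1$. If $v$ has number $j$ and parent $u$, put
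\[
f_v=w_j=f_u0^{j-2}1.
\]

The remaining blocks $w_j$ are called \emph{connecting}. The first is $g=(12\cdots d)0^{j-2}(12\cdots d)$. For the others, take $v_j$ to be a connecting block, and arrange by dovetailing that every pair $(u,v)$ of blocks, with $v$ connecting and with a descent at the junction, is used infinitely often. Every connecting block then ends with $g$. Since $g$ begins with $1$ and ends with $d$, for any blocks $w,w'$ there are blocks of the form
\[
g\,0^{a_1}\,w\,0^{a_2}\,g\,0^{a_3}\,w'\,0^{a_4}\,g
\]
with all $a_i$ arbitrarily large; they are built from right to left. So any two words of $\mathcal L$ occur, in order, in a third, and $A$ is prime.

\medskip
\textit{The tree in the Hamming graph.}
Identify $v\in\mathcal T$ with $f_v0^\infty$. We claim that the neighbours in $X$ of a vertex $v\in\mathcal T_0$ are exactly its neighbours in $\mathcal T$. Let $y$ be a neighbour in $X$. It has finitely many marks, at least $2d$ of them, and at most one differs from $1$. By ($\ddagger$) it is a suffix of some $0^\infty w_j0^\infty$. The block $w_j$ is not connecting, since two of the $2d$ marks of $g$ equal $d$. So $w_j=f_{v'}$ for some $v'\in\mathcal T$.

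Changing one letter destroys at most two descents, and $f_v$ has at least four. A given descent occupies the same position in all blocks $f_u$ which contain it. Hence $y=f_{v'}0^\infty$, and one of the two words arises from the other by adding a mark. This mark cannot split a descent: the three lengths would satisfy $j'+j''=j+1$, although all are even. So it is added beyond the last mark, and $v,v'$ are parent and child in some order. The claim is proved.

\medskip
\textit{Counting point spaces.}
Let $J(A)$ be the graph whose vertices are the maximal boxes with more than one point, two being adjacent if they intersect. It is countable because $S$ is, and it is an invariant of $\cP(A)$ by Lemma~\ref{maximal}. By the claim, no cycle of the Hamming graph passes through $\mathcal T_0$. So the maximal boxes meeting $\mathcal T_0$ are its edges and the one edge attaching it to the path. Deleting the latter from $J(A)$ leaves the line graph of $\mathcal T_0$ as a connected component.

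A countable graph has only countably many components of its vertex-deleted subgraphs. On the other hand, there is a continuum of non-isomorphic line graphs of locally finite trees, since the degrees exceeding $2$ in such a tree are the sizes exceeding $2$ of the maximal cliques of its line graph. Hence we obtain a continuum of point spaces.
\end{proof}

\begin{rem}\label{nonsemiprime}
The same construction shows that Theorem~\ref{countable} fails without semiprimeness. Let $X_0\subseteq X$ be the closure of the union of the forward orbits of the points $f_v0^\infty$. At most $n+1$ of its factors of length $n$ have no descent. For each power of two $j\leq n$, at most $|w_j|<2j$ have longest descent of length $j$. So $\dim_F(A_{X_0})_n\leq5n+1$. The vertices of $\mathcal T_0$ have the same neighbours in $X_0$ as in $X$, so the algebras $A_{X_0}$ also have a continuum of point spaces.
\end{rem}

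\begin{thebibliography}{99}

\bibitem{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{AY} J. Auslander and J. A. Yorke, \emph{Interval maps, factors of maps, and chaos}, T\^ohoku Math. J. 32 (1980), 177--188.

\bibitem{Bell} J. Bell, \emph{Boxes in infinite words: complexity, automata, and point modules}, arXiv:2611.21772.

\bibitem{BG} J. P. Bell and B. Greenfeld, \emph{Noncommutative point spaces of symbolic dynamical systems}, arXiv:2402.06612.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, \emph{On automorphism groups of low complexity subshifts}, arXiv:1501.00510.

\bibitem{Dow} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. 385 (2005), 7--37.

\bibitem{DOP} A. Dykstra, N. Ormes and R. Pavlov, \emph{Subsystems of transitive subshifts with linear complexity}, arXiv:1907.06325.

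\bibitem{GW} E. Glasner and B. Weiss, \emph{Sensitive dependence on initial conditions}, Nonlinearity 6 (1993), 1067--1075.

\bibitem{HM} K. H. Hofmann and S. A. Morris, \emph{The structure of compact groups}, de Gruyter, 1998.

\bibitem{KR} B. Knaster and M. Reichbach, \emph{Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies}, Fund. Math. 40 (1953), 180--193.

\bibitem{Kur} K. Kuratowski, \emph{Topology}, Vol.~II, Academic Press, 1968.

\bibitem{Nag} I. Naghmouchi, \emph{Dynamics of homeomorphisms of regular curves}, arXiv:1807.00222.

\bibitem{PV} R. Pavlov and P. Vanier, \emph{The relationship between word complexity and computational complexity in subshifts}, arXiv:1903.04325.

\bibitem{Pierce} R. S. Pierce, \emph{Compact zero-dimensional metric spaces of finite type}, Mem. Amer. Math. Soc. 130 (1972).

\bibitem{SWY} E. Shi, S. Wang and Y. Yu, \emph{Minimal sets of countable group actions on regular curves}, arXiv:2611.19898.

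\bibitem{SXY} E. Shi, H. Xu and X. Ye, \emph{An alternative for minimal group actions on totally regular curves}, arXiv:2109.07160.

\end{thebibliography}

\end{document}
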